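\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\n}{\mathbf n}
\newcommand{\os}{\overline\sigma}
\newcommand{\oy}{\overline y}
\newcommand{\tphi}{\widetilde\varphi}
\newcommand{\ttau}{\widetilde\tau}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of local controllability to trajectories\\ for non-homogeneous incompressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

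\begin{abstract}
We give a short proof of a theorem of Badra, Ervedoza and Guerrero: the density dependent incompressible Navier-Stokes equations are locally exactly controllable from the boundary to any $C^2$ trajectory with positive density whose flow flushes the domain. The proof is the same in dimensions $2$ and $3$, and it quotes no Carleman estimate and no controllability result. The main simplification concerns the Stokes system. We subtract from the Carleman weight its boundary value, so that the weighted vorticity vanishes on the boundary, and we bound the error by the energy identity and Hardy's inequality.
\end{abstract}

\noindent{\bf AMS subject classifications.} 93B05, 35Q30, 76D55.

\section{Introduction}

This article revisits the local exact controllability theorem of \cite{BEG,BEG2} for viscous incompressible fluids of variable density, with the aim of proving it by elementary means.

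\medskip
{\bf Setting and main result.}
Let $d\in\{2,3\}$, let $\Omega\subset\R^d$ be a smooth bounded domain with outward normal $\n$, and let $T,\nu>0$. In $\Omega_T=(0,T)\times\Omega$, the density $\sigma$, the velocity $y$ and the pressure $q$ obey
\begin{equation}\label{NS}
\left\{
\begin{aligned}
\partial_t\sigma+\dv(\sigma y)&=\overline f_\sigma,\\
\sigma\big(\partial_ty+(y\cdot\nabla)y\big)-\nu\Delta y+\nabla q&=\overline f_y,\\
\dv y&=0,
\end{aligned}
\right.
\end{equation}
with given right-hand sides. The target is a solution $(\os,\oy)$ of \eqref{NS} such that
\begin{equation}\label{Reg}
\os,\ \oy\ \text{ are of class $C^2$ on }[0,T]\times\overline\Omega,\qquad \min\os>0 .
\end{equation}
We extend $\os$ and $\oy$ as $C^2$ functions on $\R\times\R^d$, with $\inf\os>0$ and $\oy$ compactly supported. Let $\overline X(t,t',x)$ be the position at time $t$ of the integral curve of $\oy$ that passes through $x$ at time $t'$. The flushing condition is
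\begin{equation}\label{Flush}
\forall x\in\overline\Omega,\quad\exists t\in(0,T),\qquad \overline X(t,0,x)\notin\overline\Omega .
\end{equation}
The controls $(h_\sigma,h_y)$ enter through the boundary conditions
\begin{equation}\label{BC}
y=\oy+h_y\ \text{ on }(0,T)\times\partial\Omega,\qquad
\sigma=\os+h_\sigma\ \text{ where }y\cdot\n<0 .
\end{equation}
No control is allowed on an open, possibly empty, set $\Gamma_0\subset\partial\Omega$ on which, for some $c>0$,\footnote{In \cite{BEG} this condition is misprinted with a supremum, which would allow $\Gamma_0=\partial\Omega$. The sentence that follows it there states \eqref{Gamma0}, and this is what the proof uses.}
\begin{equation}\label{Gamma0}
\oy\cdot\n\ge c\quad\text{on }(0,T)\times\Gamma_0 .
\end{equation}

\begin{theorem}\label{Main}
Assume \eqref{Reg}, \eqref{Flush} and \eqref{Gamma0}. There is $\varepsilon>0$ with the following property. Let $\rho_0\in L^\infty(\Omega)$ and $u_0\in H^1_0(\Omega)^d$ satisfy $\dv u_0=0$ and
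\[
\varepsilon_0:=\|\rho_0\|_{L^\infty(\Omega)}+\|u_0\|_{H^1_0(\Omega)}\le\varepsilon .
\]
Then there are controls $(h_\sigma,h_y)$, with $h_y=0$ on $(0,T)\times\Gamma_0$, and a solution
\[
\sigma\in L^\infty(\Omega_T),\qquad y\in H^1(0,T;L^2(\Omega)^d)\cap L^2(0,T;H^2(\Omega)^d)
\]
of \eqref{NS} and \eqref{BC} such that
\[
(\sigma,y)(0)=(\os(0)+\rho_0,\ \oy(0)+u_0),\qquad(\sigma,y)(T)=(\os,\oy)(T).
\]
Since $y\cdot\n>0$ on $\Gamma_0$, the density is subject to no boundary condition there.
\end{theorem}

For $d=2$ this is \cite[Theorem 1.1]{BEG}, without the assumption that $\Gamma_0$ has finitely many components. The journal version \cite{BEG2} also covers $d=3$. Our contribution is the proof.

\medskip
{\bf Strategy of the proof.}
Write $\sigma=\os+\rho$ and $y=\oy+u$, and set
\[
Lu=\os\big(\partial_tu+(\oy\cdot\nabla)u\big)-\nu\Delta u,\qquad
\Nc(\rho,u)=-\os(u\cdot\nabla)y-\rho\big(\partial_ty+(y\cdot\nabla)y\big).
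\]
We look for $\rho$ and for a divergence free $u$, vanishing on $\Gamma_0$, such that in $\Omega_T$
\begin{align}
Lu+\nabla p&=f, & u(0)&=u_0, & u(T)&=0,\label{Vel}\\
\partial_t\rho+(\oy+u)\cdot\nabla\rho&=-u\cdot\nabla\os, & \rho(0)&=\rho_0, & \rho(T)&=0,\label{Dens}
\end{align}
and $f=\Nc(\rho,u)$. A solution of \eqref{Dens} is a function $\rho\in L^\infty(\Omega_T)$ such that
\begin{equation}\label{Weak}
\iint_{\Omega_T}\Big(\rho\,\big(\partial_t\phi+(\oy+u)\cdot\nabla\phi\big)-\phi\,u\cdot\nabla\os\Big)+\int_\Omega\rho_0\,\phi(0)=0
\quad\forall\phi\in C^1_c([0,T]\times\Omega).
\end{equation}

As in \cite{BEG}, we solve \eqref{Vel} and \eqref{Dens} separately, in an $L^2$ space whose weight is built from a function transported by $\oy$. In this space the map $f\mapsto u$ has small norm and $\rho$ is bounded in terms of $u$, so a fixed point argument closes the loop. Within this scheme we make four changes.
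\begin{enumerate}
\item \emph{The Stokes estimate.} The vorticity satisfies no boundary condition. We multiply it by $e^{-\varphi}-e^{-\varphi^*}$, where $e^{-\varphi}$ is the Carleman weight and $e^{-\varphi^*(t)}$ is its boundary value. One scalar estimate with zero Dirichlet data, used twice, is then enough. This removes from \cite{BEG} the auxiliary control problem for the heat equation with its weighted $H^2$ and trace estimates, the elliptic estimate of \cite{IP}, the stream function, and the weighted $H^2$ estimate for the adjoint system. Only one large parameter has to be followed.
\item \emph{The initial datum.} We truncate a weight of the usual type. No Carleman estimate with a term at $t=0$ is needed.
\item \emph{The weight.} It is given by a formula, and its regularity comes from the implicit function theorem, with no compatibility conditions to arrange.
\item \emph{The fixed point.} Since $\Nc$ is affine in $\rho$, Kakutani's theorem applies to the force $f$. Weak convergence of the densities suffices, so the stability theorem of \cite{BF07} is not needed.
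\end{enumerate}

\medskip
{\bf Related references and comments.}
The closest work is \cite{BEG,BEG2}, and we know of no other proof of Theorem \ref{Main}. The comparisons above refer to the preprint \cite{BEG}. From it we keep the scheme just described, the enlargement of the domain away from $\Gamma_0$, and the idea of transporting the weight by an extension of $\oy$ that points outwards and vanishes in the control region. Weights adapted to both a parabolic and a hyperbolic equation appear earlier in \cite{AT,EGGP,CRZ}, and the combination of forward and backward densities comes from \cite{EGGP}. See \cite{EGG,Tao} for later applications of such weights to compressible models.

The computation in the Appendix and the duality argument are those of Fursikov and Imanuvilov \cite{FI}. For constant density, local controllability to trajectories was proved in \cite{Im,FGIP}. The approach to the Stokes system through the vorticity, with boundary terms handled by weights that depend only on time, comes from \cite{IPY} and is also that of \cite{BEG}. Both use Carleman estimates with non-homogeneous boundary data. We have not found in the literature the device by which we avoid these. It does not give the best powers of the large parameter, which is harmless here. Carleman estimates with sources in divergence form are well known \cite{IY,IP}. We obtain ours by a splitting argument borrowed from the theory of unique continuation, see for instance \cite[Proposition 3.1]{GR}. The use of Kakutani's theorem in control theory is classical \cite{FPZ}.

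Apart from textbook facts on Sobolev spaces and on the Laplace, heat and Stokes equations, we quote only the fixed point theorem and the existence of a function whose critical points lie in a given ball. Both are stated in Section \ref{SecProof}.

\medskip
{\bf Outline.}
Sections \ref{SecVel} and \ref{SecDens} solve \eqref{Vel} and \eqref{Dens}, given a suitable weight. Section \ref{SecProof} contains the fixed point argument and the construction of the weight. The Appendix proves the basic $L^2$ Carleman estimate.

\section{Controlling the velocity}\label{SecVel}

\subsection{Statement of the results}

Let $\Oc$ be a smooth bounded domain and $\omega_0,\omega$ two open balls such that
\begin{equation}\label{Geom}
\Omega\subset\Oc,\qquad\Gamma_0\subset\partial\Oc,\qquad\omega_0\Subset\omega\Subset\Oc\setminus\overline\Omega .
\end{equation}
Put $\ell(x)=\dist(x,\partial\Oc)$. We assume given $\psi\in C^2([0,T]\times\overline\Oc)$ such that, for some $c>0$,
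\begin{equation}\label{Psi}
\psi(t,\cdot)=t\ \text{ on }\partial\Oc,\qquad\psi(t,x)\ge t+c\,\ell(x),\qquad
\nabla\psi\ne0\ \text{ on }[0,T]\times(\overline\Oc\setminus\omega_0).
\end{equation}
These objects are provided by Lemma \ref{LemWeight}.

\medskip
{\bf The Stokes system.}
The norm of $L^2(\Oc_T)$, where $\Oc_T=(0,T)\times\Oc$, is written $\|\cdot\|$. Let $\Vc$ be the space of divergence free fields in $H^1_0(\Oc)^d$, and let
\[
\Xc=H^1(0,T;L^2(\Oc)^d)\cap L^2(0,T;H^2(\Oc)^d\cap\Vc).
\]
This space embeds in $C([0,T];\Vc)$ and in $L^2(0,T;C(\overline\Oc)^d)$. Pressures always belong to $L^2(0,T;H^1(\Oc))$. For $f\in L^2(\Oc_T)^d$ and $u_0\in\Vc$, the problem $Lu+\nabla p=f$, $u(0)=u_0$ has a unique solution $u\in\Xc$, and
\begin{equation}\label{MaxReg}
\|u\|_\Xc\le K(\|f\|+\|u_0\|_\Vc).
\end{equation}
As for constant density, one tests the Galerkin approximations with $\partial_tu$ and then applies the $H^2$ estimate for the stationary Stokes system \cite[Theorem IV.5.8]{BF13}. The same holds backward in time for the formal adjoint
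\[
L^*v=-\partial_t(\os v)-\partial_k(\os\,\oy_kv)-\nu\Delta v .
\]
Repeated indices are summed.

\medskip
{\bf The weights.}
Set $\beta=e^{\lambda(\psi-\max\psi)}\in(0,1]$. The number $\lambda\ge1$ is fixed in Lemma \ref{LemL2} and depends only on $\psi$ and $\os$. For $\delta\in(0,T/3)$ and $s\ge1$, let
\[
\tau(t)=s\max\Big\{1,\ \frac{\delta^4}{t^4},\ \frac{\delta^4}{(T-t)^4}\Big\},\qquad
\varphi=\tau\,(4-\beta),\qquad\varphi^*(t)=\varphi(t,\cdot)_{|\partial\Oc},
\]
and $\|v\|_\varphi=\|e^{-\varphi}v\|$. Constants called $K$ depend neither on $\delta$ nor on $s$. The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $\delta$ but not on $s$, and ``$s$ large'' means larger than a number depending on $\delta$. Since $\tau\ge s$, a term is absorbed for large $s$ by the same term with a higher power of $\tau$. We have
\begin{equation}\label{WeightBounds}
\nabla\varphi=-\tau\nabla\beta,\qquad|\tau'|+|\partial_t\varphi|\lesssim\tau^{5/4},\qquad\varphi^*-\varphi\ge c\,\tau\ell ,
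\end{equation}
with a new $c>0$ independent of $s$. The cut-off functions $\theta_n(t)=\min\{1,(n\min\{t,T-t\}-1)_+\}$ have compact support in $(0,T)$, equal $1$ on $[2/n,T-2/n]$, and satisfy $|\theta_n'|\lesssim\tau^{1/4}$ uniformly in $n$.

\begin{theorem}\label{ThmCarleman}
Let $s$ be large. If $v\in\Xc$ and the pressure $p$ vanish near $t=0$ and $t=T$, then
\begin{equation}\label{Carleman}
\|\tau^{3/4}v\|_\varphi\lesssim\|L^*v+\nabla p\|_\varphi+\|\tau^{5/4}v1_\omega\|_\varphi .
\end{equation}
\end{theorem}

To allow non-zero initial data, we truncate the weights near $t=0$:
\[
\ttau(t)=\tau(\max\{t,\delta\}),\qquad\tphi=\min\{\varphi,4\ttau\},\qquad\gamma(t)=e^{2\ttau(t)} .
\]
Thus $\ttau=s$ for $t\le T-\delta$, and $\tphi=\varphi$ for $t\ge\delta$. From $3\tau\le\varphi\le4\tau$ and $3\ttau\le\tphi\le4\ttau$ we get
\begin{equation}\label{Gamma}
e^{\tphi}\le\gamma^2,\qquad\gamma+|\gamma'|\lesssim e^{\tphi},\qquad\gamma\lesssim\tau^{-5/4}e^\varphi .
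\end{equation}
Let $\Hc$ be the Hilbert space of vector fields $f$ on $\Omega_T$, extended by zero to $\Oc_T$, for which $\|f\|_\Hc=\|e^{\tphi}f\|$ is finite.

\begin{theorem}\label{ThmVel}
Let $\alpha>0$ and $\delta_0\in(0,T/3)$. There are $\delta\in(0,\delta_0]$, $s\ge1$, $C>0$ and a linear map $\mathscr U:\Vc\times\Hc\to\Xc$ such that $u=\mathscr U(u_0,f)$ solves \eqref{Vel} in $\Omega_T$ and
\begin{align}
\|e^{\tphi}u\|&\le\alpha\|f\|_\Hc+C\|u_0\|_\Vc,\label{VelWeak}\\
\|\gamma u\|_\Xc+\|\gamma\,\partial_tu\|&\le C\big(\|f\|_\Hc+\|u_0\|_\Vc\big).\label{VelStrong}
\end{align}
\end{theorem}

\subsection{A Carleman estimate for the heat and Laplace equations}

Let $\kappa$ be either $\os/\nu$ or $0$. In both cases $\nabla\kappa=\kappa b$, where $b=\nabla\log\os$. Set
\[
B=\nabla\beta,\qquad Pz=\kappa\,\partial_tz+\Delta z-2\tau B\cdot\nabla z+\tau^2|B|^2z .
\]
The following classical estimate is proved in the Appendix.

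\begin{lemma}\label{LemL2}
One can fix $\lambda$, independently of $\delta$, so that for large $s$
\[
\|\tau^{1/2}\nabla z\|+\|\tau^{3/2}z\|\lesssim\|Pz\|+\|\tau^{3/2}z1_{\omega_0}\|
\]
whenever $z\in L^2(0,T;H^2\cap H^1_0(\Oc))$ vanishes near $t=0$ and $t=T$ and $\kappa\,\partial_tz\in L^2(\Oc_T)$.
\end{lemma}

\begin{proposition}\label{PropDiv}
Let $s$ be large. Suppose that $\zeta\in L^2(0,T;H^1_0(\Oc))$ and $F,F_0\in L^2(\Oc_T)$ vanish near $t=0$ and $t=T$, and that $\partial_t(\kappa\zeta)+\Delta\zeta=\dv F+\tau F_0$. Then
\[
\|\tau^{-1/2}\nabla\zeta\|_\varphi+\|\tau^{1/2}\zeta\|_\varphi\lesssim\|F\|_\varphi+\|F_0\|_\varphi+\|\tau^{1/2}\zeta1_{\omega_0}\|_\varphi .
\]
\end{proposition}

\begin{proof}
Let $z=e^{-\varphi}\zeta$. By \eqref{WeightBounds}, $e^{-\varphi}(\partial_t(\kappa\zeta)+\Delta\zeta)=Pz+O(\tau^{5/4})z$. Hence
\[
Pz=\dv R+\tau R_0,\qquad|R|+|R_0|\lesssim e^{-\varphi}(|F|+|F_0|)+\tau^{1/4}|z| .
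\]
Choose $\theta=\theta_n$ equal to $1$ near the time supports of $z,R,R_0$. On the compact interval $\operatorname{supp}\theta$, solve
\[
Pz_1-M\tau^2z_1=\dv R+\tau R_0,\qquad z_1=0\text{ on }\partial\Oc,
\]
with zero final datum if $\kappa\ne0$. For a large constant $M$, independent of $s$, this problem is coercive, and testing it with $-z_1$ gives
\begin{equation}\label{z1}
\|\nabla z_1\|+\|\tau z_1\|\lesssim\|R\|+\|R_0\| .
\end{equation}
Here $z_1$ is set to zero at other times. Define $z_2$ by $z=\theta z_1+\tau z_2$. Then $P(\tau z_2)=-(M\theta\tau^2+\kappa\theta')z_1$, so that
\[
|Pz_2|\lesssim\tau|z_1|+\tau^{1/4}|z_2| .
\]
In particular $\kappa\,\partial_tz_2+\Delta z_2\in L^2(\Oc_T)$. By parabolic or elliptic regularity Lemma \ref{LemL2} applies to $z_2$, and gives
\[
\|\tau^{1/2}\nabla z_2\|+\|\tau^{3/2}z_2\|\lesssim\|\tau z_1\|+\|\tau^{3/2}z_21_{\omega_0}\|\lesssim\|\tau z_1\|+\|\tau^{1/2}z1_{\omega_0}\| .
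\]
Together with \eqref{z1}, this yields
\[
\|\tau^{-1/2}\nabla z\|+\|\tau^{1/2}z\|\lesssim\|F\|_\varphi+\|F_0\|_\varphi+\|\tau^{1/4}z\|+\|\tau^{1/2}z1_{\omega_0}\| .
\]
We absorb $\|\tau^{1/4}z\|$ and use $e^{-\varphi}|\nabla\zeta|\lesssim|\nabla z|+\tau|z|$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCarleman}}

Let $g=L^*v+\nabla p$. It suffices to prove
\begin{equation}\label{Carleman2}
\|\tau v\|_\varphi\lesssim D:=\|\tau^{1/4}g\|_\varphi+\|\tau^{3/2}v1_\omega\|_\varphi .
\end{equation}
Indeed, the pair $\tau^{-1/4}(v,p)$ has source term $\tau^{-1/4}g+O(1)v$. Applying \eqref{Carleman2} to it and absorbing $\|\tau^{1/4}v\|_\varphi$ gives \eqref{Carleman}.

\medskip
{\bf An estimate with the boundary weight.}
Set $m(t)=\tau e^{-\varphi^*}$. We claim that
\begin{equation}\label{Boundary}
J:=\|m\nabla v\|+\|v\|_\varphi\lesssim D+\|v\|_\varphi .
\end{equation}
Where $\ell\le\tau^{-3/4}$, we have $\tau^{3/4}m\le m/\ell$. Elsewhere \eqref{WeightBounds} gives
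$\tau^{3/4}m\le\tau^{7/4}e^{-c\tau^{1/4}}e^{-\varphi}\lesssim e^{-\varphi}$.
Hardy's inequality $\|v/\ell\|_{L^2(\Oc)}\le K\|\nabla v\|_{L^2(\Oc)}$, valid in $H^1_0(\Oc)$, therefore shows that
\[
\|\tau^{3/4}mv\|\lesssim J .
\]
Now multiply $L^*v+\nabla p=g$ by $m^2v$ and integrate. The pressure disappears because $m$ does not depend on $x$. Since $|m'|\lesssim\tau^{5/4}m$ and $\tau^{-3/4}m\le\tau^{1/4}e^{-\varphi}$,
\[
\|m\nabla v\|^2\lesssim\iint_{\Oc_T}m^2\big(|g||v|+\tau^{5/4}|v|^2\big)\lesssim DJ+s^{-1/4}J^2 .
\]
This proves \eqref{Boundary} for large $s$.

\medskip
{\bf The equation of the vorticity.}
Let $(\rot v)_{ij}=\partial_iv_j-\partial_jv_i$, and set $w=\os^{-1}\rot(\os v)$, that is,
\[
w_{ij}=(\rot v)_{ij}+b_iv_j-b_jv_i .
\]
Applying $\rot$ to the equation of $v$, we find
\[
\partial_t(\os w_{ij})+\nu\Delta w_{ij}=\nu\Delta(b_iv_j-b_jv_i)-\partial_k\big(\rot(\os\,\oy_kv)\big)_{ij}-(\rot g)_{ij}.
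\]
The field $b$ is $C^1$, and $\dv v=0$ gives
\[
\Delta(b_iv_j)=\partial_k\big(v_j\,\partial_kb_i+b_i(\rot v)_{kj}\big)+\partial_kb_i\,\partial_jv_k .
\]
Hence, with $\kappa=\os/\nu$, we have componentwise
\[
\partial_t(\kappa w)+\Delta w=\dv G+G_0,\qquad|G|\lesssim|g|+|v|+|w|,\qquad|G_0|\lesssim|\nabla v| .
\]

{\bf Estimate of the vorticity.}
Set $\chi=1-e^{\varphi-\varphi^*}$ and $\zeta=\chi w$, so that
\begin{equation}\label{Subtract}
e^{-\varphi}\zeta=(e^{-\varphi}-e^{-\varphi^*})\,w .
\end{equation}
The function $\chi$ takes values in $[0,1]$ and vanishes on $\partial\Oc$, so $\zeta\in L^2(0,T;H^1_0(\Oc))$. Moreover $\partial_t(\kappa\zeta)+\Delta\zeta=\dv F+\tau F_0$, with
\[
F=\chi G+2w\nabla\chi,\qquad\tau F_0=\chi G_0-G\cdot\nabla\chi+(\kappa\,\partial_t\chi-\Delta\chi)\,w .
\]
By \eqref{WeightBounds}, $\tau|\nabla\chi|+|\partial_t\chi|+|\Delta\chi|\lesssim\tau^2e^{\varphi-\varphi^*}$. It follows that
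\[
e^{-\varphi}(|F|+|F_0|)\lesssim e^{-\varphi}\big(|g|+|v|+|w|+\tau^{-1}|\nabla v|\big)+m|w| ,
\]
and $\|mw\|\lesssim J$ by Poincar\'e's inequality. Proposition \ref{PropDiv}, \eqref{Subtract} and \eqref{Boundary} now give
\[
I:=\|\tau^{-1/2}\nabla\zeta\|_\varphi+\|\tau^{1/2}w\|_\varphi
\lesssim D+\|v\|_\varphi+\|w\|_\varphi+\|\tau^{-1}\nabla v\|_\varphi+\|\tau^{1/2}\zeta1_{\omega_0}\|_\varphi .
\]
To bound the last term, take $\chi_0\in C_c^\infty(\omega;[0,1])$ equal to $1$ on $\omega_0$ and integrate by parts:
\[
\|\tau^{1/2}\zeta1_{\omega_0}\|_\varphi^2
\le\iint_{\Oc_T}\tau e^{-2\varphi}\,\frac{\chi_0\chi}{\os}\;\zeta:\rot(\os v)
\lesssim\int_0^T\!\!\int_\omega\tau e^{-2\varphi}\big(|\nabla\zeta|+\tau|\zeta|\big)|v|\lesssim ID .
\]
Using Young's inequality and absorbing $\|w\|_\varphi$, we obtain
\begin{equation}\label{Vorticity}
\|\tau^{1/2}w\|_\varphi\lesssim D+\|v\|_\varphi+\|\tau^{-1}\nabla v\|_\varphi .
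\end{equation}

{\bf Back to the velocity.}
Since $\Delta v_j=\partial_k(\rot v)_{kj}$, Proposition \ref{PropDiv} with $\kappa=0$ applies to $\tau^{1/2}v_j$:
\[
\|\nabla v\|_\varphi+\|\tau v\|_\varphi\lesssim\|\tau^{1/2}w\|_\varphi+\|\tau^{1/2}v\|_\varphi+\|\tau v1_{\omega_0}\|_\varphi .
\]
We insert \eqref{Vorticity} and absorb the global terms in $v$ and $\nabla v$. This proves \eqref{Carleman2}. \qed

\subsection{Proof of Theorem \ref{ThmVel}}

{\bf Zero initial datum.}
Let $s$ be large, and let $f$ be a field on $\Oc_T$ with $\|e^\varphi f\|<\infty$. For $(v,p)$ as in Theorem \ref{ThmCarleman}, put
\[
\Lambda(v,p)=\big(e^{-\varphi}(L^*v+\nabla p),\ \tau^{5/4}e^{-\varphi}v1_\omega\big)\in L^2(\Oc_T)^{2d}.
\]
By \eqref{Carleman}, $|\iint f\cdot v|\lesssim s^{-3/4}\|e^\varphi f\|\,\|\Lambda(v,p)\|$. We represent this linear form by an element of the closure of the range of $\Lambda$, and write that element as $(e^\varphi u,-\tau^{-5/4}e^\varphi h)$. Then $(u,h)$ depends linearly on $f$, $h$ vanishes outside $\omega$, and
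\begin{gather}
\|e^\varphi u\|+\|\tau^{-5/4}e^\varphi h\|\lesssim s^{-3/4}\|e^\varphi f\|,\label{Dual}\\
\iint_{\Oc_T}u\cdot(L^*v+\nabla p)=\iint_{\Oc_T}(f+h)\cdot v .\label{Transposition}
\end{gather}
Identity \eqref{Transposition} extends to all $v\in\Xc$ and all pressures: apply it to $\theta_n(v,p)$ and use dominated convergence, noting that $\tau^{1/4}u\in L^2$. For $v(T)=0$, the same identity is satisfied by the solution in $\Xc$ of the Stokes system with source $f+h$ and zero initial datum. As $L^*v+\nabla p$ then ranges over all of $L^2(\Oc_T)^d$, the field $u$ is that solution.

\medskip
{\bf General data.}
Let $(u_0,f)\in\Vc\times\Hc$ and $A=\|f\|_\Hc+e^{4s}\|u_0\|_\Vc$. The set $E=\{\tphi<\varphi\}$ is contained in $\{t<\delta\}$, and $\tphi=4s$ on $E$. Let $u^1\in\Xc$ solve $Lu^1+\nabla p^1=f1_E$ with $u^1(0)=u_0$. By \eqref{MaxReg},
\[
e^{4s}\sup_t\|u^1(t)\|_{L^2(\Oc)}\le KA .
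\]
Let $\vartheta(t)=\min\{1,(2-t/\delta)_+\}$ and $f^2=f-f1_E-\os\vartheta'u^1$. The field $f^2$ vanishes on $E$, and $\tphi\le4s$ for $t\le2\delta$. Hence
\[
\|e^{\tphi}\vartheta u^1\|\le K\sqrt{2\delta}\,A,\qquad\|e^\varphi f^2\|=\|e^{\tphi}f^2\|\lesssim A .
\]
Let $(u^2,h)$ be the pair associated with $f^2$ in the first step, and set $\mathscr U(u_0,f)=u=\vartheta u^1+u^2$. Then $u(0)=u_0$ and $Lu+\nabla p=f+h$, where $h=0$ in $\Omega_T$. By \eqref{Dual},
\[
\|e^{\tphi}u\|\le\big(K\sqrt{2\delta}+C_\delta\,s^{-3/4}\big)A ,
\]
with $C_\delta$ independent of $s$. We choose $\delta$ small and then $s$ large, and obtain \eqref{VelWeak}.

Finally, $L(\gamma u)+\nabla(\gamma p)=\gamma(f+h)+\os\gamma'u$ on every interval $(0,T')$ with $T'<T$. By \eqref{Gamma}, \eqref{VelWeak} and \eqref{Dual}, the right-hand side has norm at most $CA$ in $L^2(\Oc_T)$. Uniqueness and \eqref{MaxReg} give $\|\gamma u\|_\Xc\le CA$, and \eqref{VelStrong} follows because $\gamma\,\partial_tu=\partial_t(\gamma u)-\gamma'u$. Since $\gamma(t)\to\infty$ as $t\to T$, we have $u(T)=0$. \qed

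\section{Controlling the density}\label{SecDens}

We keep the notation of Section \ref{SecVel} and assume in addition that
\begin{equation}\label{Transported}
\partial_t\psi+\oy\cdot\nabla\psi=0\quad\text{in }\Omega_T .
\end{equation}

\subsection{Stability of the flushing condition}

\begin{lemma}\label{LemFlush}
For all small $\delta_0>0$, no $C^1$ curve $x:[\delta_0,T-\delta_0]\to\overline\Omega$ satisfies
\[
\int_{\delta_0}^{T-\delta_0}|x'(t)-\oy(t,x(t))|\,dt\le\delta_0 .
\]
\end{lemma}

\begin{proof}
Otherwise there are such curves $x_n$ for a sequence $\delta_n\to0$, and we may assume that $x_n(\delta_n)\to x\in\overline\Omega$. By Gronwall's lemma, $x_n(t)\to\overline X(t,0,x)$ for every $t\in(0,T)$. All these limits lie in $\overline\Omega$, against \eqref{Flush}.
\end{proof}

We fix such a $\delta_0<T/3$, small enough that $2\delta_0\|\nabla\beta\|_{L^\infty}\le1$.

\subsection{Construction and estimates of the density}

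\begin{theorem}\label{ThmDens}
Let $\delta\le\delta_0$, $s\ge1$ and $\rho_0\in L^\infty(\Omega)$. Let $u\in\Xc$ satisfy $\|e^{\tphi}u\|<\infty$ and $\|\gamma u\|_{L^1(L^\infty)}\le\delta_0$, where $L^1(L^\infty)=L^1(0,T;L^\infty(\Oc))$. Then \eqref{Dens} has a solution such that
\begin{align}
\|e^{\tphi}\rho\|_{L^2(\Omega_T)}&\le K\big(\|e^{\tphi}u\|+e^{4s}\|\rho_0\|_{L^\infty}\big),\label{DensL2}\\
\|\gamma\rho\|_{L^\infty(\Omega_T)}&\le K\big(\|\gamma u\|_{L^1(L^\infty)}+e^{2s}\|\rho_0\|_{L^\infty}\big),\label{DensLinf}
\end{align}
with $K$ independent of $\delta$ and $s$.
\end{theorem}

\begin{proof}
Extend $u$ by zero outside $\Oc$ and mollify it in $x$. This gives continuous divergence free fields $u_n$, smooth in $x$, with $u_n\to u$ in $L^2$ and $\|u_n(t)\|_{L^\infty}\le\|u(t)\|_{L^\infty}$. It suffices to prove the theorem with the drift $\oy+u$ replaced by $\oy+u_n$, the source $-u\cdot\nabla\os$ being unchanged and $K$ independent of $n$. Indeed, \eqref{Weak}, \eqref{DensL2} and \eqref{DensLinf} pass to weak-$*$ limits. Let $X$ be the flow of $\oy+u_n$. Its Jacobian is constant along a trajectory as long as the trajectory stays in $\Omega$.

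\medskip
{\bf Construction.}
Given a trajectory $x(t)$, call \emph{arc} a connected component of $\{t\in[0,T]:x(t)\in\Omega\}$, and let $t_-<t_+$ be its endpoints. If $t_+\le T-\delta$, set $t_0=t_-$. Otherwise $t_-\ge\delta$ by Lemma \ref{LemFlush}, and we set $t_0=t_+$. On the arc we define
\begin{equation}\label{Rho}
\rho(t,x(t))=\rho_{\rm in}-\int_{t_0}^t(u\cdot\nabla\os)(t',x(t'))\,dt',
\end{equation}
where $\rho_{\rm in}=\rho_0(x(0))$ if the arc contains $0$, and $\rho_{\rm in}=0$ otherwise. The endpoints $t_\pm$ of the arc through $(t,x)$ are semicontinuous in $(t,x)$, so $\rho$ is measurable.

An arc containing $0$ has $t_0=0$ and ends no later than $T-\delta$. An arc containing $T$ has $t_0=T$ and $\rho_{\rm in}=0$. Hence $\rho(0)=\rho_0$ and $\rho(T)=0$. To obtain \eqref{Weak}, multiply $\frac{d}{dt}(\rho\phi)(t,X(t,0,x))$ by the Jacobian of $X(t,0,\cdot)$, integrate over each arc, sum over the arcs and integrate in $x\in\R^d$. Endpoints on $\partial\Omega$ contribute nothing, since $\phi$ vanishes there.

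\medskip
{\bf Estimates.}
We claim that on each arc, for $t'$ between $t_0$ and $t$,
\begin{equation}\label{Monotone}
\gamma(t)\le\gamma(t'),\qquad\tphi(t,x(t))\le\tphi(t',x(t'))+1 .
\end{equation}
By \eqref{Transported}, the derivative of $\tphi(t,x(t))$ is almost everywhere equal either to $4\ttau'$ or to
\[
\tau'(4-\beta)-\tau\,u_n\cdot\nabla\beta ,
\]
the second case occurring only where $\varphi\le4\ttau$, hence $\tau\le2\ttau\le2\gamma$. The term containing $u_n$ thus contributes at most $2\delta_0\|\nabla\beta\|_{L^\infty}\le1$ after integration. Both $\tau$ and $\ttau$ are non-increasing on $(0,T-\delta]$, where we integrate forward, and non-decreasing on $[\delta,T)$, where we integrate backward. This proves \eqref{Monotone}.

Now \eqref{DensLinf} follows from \eqref{Rho} and \eqref{Monotone}, and so does
\[
(e^{\tphi}|\rho|)(t,x)\le e^{4s}\|\rho_0\|_{L^\infty}+K\int_{t_-(t,x)}^{t_+(t,x)}(e^{\tphi}|u|)(t',X(t',t,x))\,dt' .
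\]
For fixed $t$ and $t'$, the map $X(t',t,\cdot)$ sends $\{x\in\Omega:t_-(t,x)<t'<t_+(t,x)\}$ injectively into $\Omega$ and preserves measure. Minkowski's inequality gives \eqref{DensL2}.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SecProof}

\subsection{The fixed point argument}

The next lemma is proved in Section \ref{SecWeight}.

\begin{lemma}\label{LemWeight}
There exist $\Oc$, $\omega_0$, $\omega$ and $\psi$ satisfying \eqref{Geom}, \eqref{Psi} and \eqref{Transported}.
\end{lemma}

We use the Kakutani--Fan--Glicksberg theorem \cite{Fan,Gl}: \emph{let $\mathcal B$ be a non-empty compact convex subset of a Hausdorff locally convex space, and let $\mathscr F$ assign to each point of $\mathcal B$ a non-empty convex subset of $\mathcal B$. If the graph of $\mathscr F$ is closed, then $f\in\mathscr F(f)$ for some $f\in\mathcal B$.}

\medskip
{\bf Choice of the parameters.}
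If $|\rho|\le1$, then
\begin{equation}\label{Pointwise}
|\Nc(\rho,u)|\le K\Big(|u|+|\rho|+|u||\nabla u|+|\rho|\big(|\partial_tu|+|\nabla u|\big)\Big).
\end{equation}
Fix one constant $K$ for which \eqref{DensL2}, \eqref{DensLinf} and \eqref{Pointwise} hold, and define $\alpha$ by $K(1+K)\alpha=1/2$. Take $\delta\le\delta_0$, $s$ and $\mathscr U$ from Theorem \ref{ThmVel}. The constants $C,C_1,C_2$ below may depend on these choices. We extend $u_0$ by zero, so that $u_0\in\Vc$.

\medskip
{\bf The set-valued map.}
For $r\ge\varepsilon_0$, let $\mathcal B$ be the closed ball of radius $r$ centered at $0$ in $\Hc$. It is compact and metrizable in the weak topology. For $f\in\mathcal B$, the field $u=\mathscr U(u_0,f)$ satisfies
\[
\|e^{\tphi}u\|\le\alpha r+C\varepsilon_0,\qquad\|\gamma u\|_\Xc+\|\gamma\,\partial_tu\|\le Cr .
\]
By Theorem \ref{ThmDens} there is $C_1$ such that, for small $r$, problem \eqref{Dens} has a solution with
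\begin{equation}\label{RhoBounds}
\|e^{\tphi}\rho\|_{L^2(\Omega_T)}\le K\alpha r+C_1\varepsilon_0,\qquad\|\gamma\rho\|_{L^\infty(\Omega_T)}\le C_1r\le1 .
\end{equation}
We set
\[
\mathscr F(f)=\big\{\Nc(\rho,u)\ :\ \rho\text{ solves \eqref{Dens} and satisfies \eqref{RhoBounds}}\big\}.
\]
This set is non-empty. It is convex because \eqref{Weak} and $\Nc$ are affine in $\rho$.

Since $e^{\tphi}\le\gamma^2$, the quadratic terms in \eqref{Pointwise} have weighted norm at most
\[
\|\gamma u\|_{L^2(L^\infty)}\|\gamma\nabla u\|_{L^\infty(L^2)}+\|\gamma\rho\|_{L^\infty}\big(\|\gamma\,\partial_tu\|+\|\gamma\nabla u\|\big)\le Cr^2 .
\]
By the choice of $\alpha$, there is thus $C_2\ge1$ such that
\[
\|\Nc(\rho,u)\|_\Hc\le\frac r2+C_2(\varepsilon_0+r^2).
\]
We take $r=4C_2\varepsilon_0$. If $\varepsilon$ is small, then $r$ is as small as required above and $4C_2r\le1$. Hence $\mathscr F(f)\subset\mathcal B$.

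\medskip
{\bf The graph is closed.}
Let $f_n\rightharpoonup f$ in $\mathcal B$, and suppose that $\Nc(\rho_n,u_n)\in\mathscr F(f_n)$ converges weakly in $\Hc$. As $\mathscr U$ is linear and bounded, $u_n$ tends to $u=\mathscr U(u_0,f)$ weakly in $\Xc$, hence strongly in $L^2(0,T;H^1)$ by the Aubin--Lions lemma. Along a subsequence, $\rho_n$ tends to some $\rho$ weakly-$*$ in $L^\infty(\Omega_T)$, and $\rho$ satisfies \eqref{Weak} and \eqref{RhoBounds}.

Since $(u_n\cdot\nabla)u_n$ converges strongly in $L^1$, every term of $\Nc(\rho_n,u_n)$ other than $\rho_n\partial_tu_n$ converges to the expected limit in the sense of distributions. For that term, let $\phi\in C_c^\infty(\Omega_T)^d$ and write
\[
\iint_{\Omega_T}\rho_n\,\partial_tu_n\cdot\phi=-\iint_{\Omega_T}\rho_n\,u_n\cdot\partial_t\phi-\int_0^T\langle\partial_t\rho_n,u_n\cdot\phi\rangle\,dt .
\]
By \eqref{Weak}, $\partial_t\rho_n$ is bounded in $L^2(0,T;H^{-1}(\Omega))$, so it converges weakly there to $\partial_t\rho$. As $u_n\cdot\phi$ converges strongly in $L^2(0,T;H^1_0(\Omega))$, we get $\rho_n\partial_tu_n\to\rho\,\partial_tu$. The limit of $\Nc(\rho_n,u_n)$ is therefore $\Nc(\rho,u)\in\mathscr F(f)$.

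\medskip
{\bf Conclusion.}
A fixed point of $\mathscr F$ gives a solution $(\rho,u)$ of \eqref{Vel}--\eqref{Dens} with $f=\Nc(\rho,u)$. Then $(\sigma,y)=(\os+\rho,\oy+u)$ solves \eqref{NS} and has the required regularity, initial value and final value.

It remains to identify the controls. We take for $h_y$ the trace of $u$, which vanishes on $\Gamma_0\subset\partial\Oc$. For $\phi\in C^1([0,T]\times\overline\Omega)$, let $\mathcal T(\phi)$ be the left-hand side of \eqref{Weak}. Use \eqref{Weak} with the Lipschitz test function $\phi\min\{1,(n\dist(x,\partial\Omega)-1)_+\}$ and let $n\to\infty$. Since $y\in L^2(0,T;C(\overline\Omega)^d)$, we get
\[
|\mathcal T(\phi)|\le\|\rho\|_{L^\infty}\int_0^T\!\!\int_{\partial\Omega}|\phi|\,|y\cdot\n| .
\]
Thus $\mathcal T(\phi)=\int_0^T\!\int_{\partial\Omega}h_\sigma\,\phi\;y\cdot\n$ for some bounded function $h_\sigma$. This Green formula is the weak form of the condition $\rho=h_\sigma$ on $\{y\cdot\n\ne0\}$, as in \cite{Boyer}. So \eqref{BC} holds. \qed

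\subsection{Proof of Lemma \ref{LemWeight}}\label{SecWeight}

{\bf The domain.}
The flux of $\oy$ through $\partial\Omega$ is zero, so $\overline{\Gamma_0}\ne\partial\Omega$ by \eqref{Gamma0}. Take a smooth function $a\ge0$ on $\partial\Omega$ whose zero set is $\overline{\Gamma_0}$ and whose maximum is less than the width of a tubular neighborhood of $\partial\Omega$. Then
\[
\Oc=\Omega\cup\{x+r\,\n(x)\ :\ x\in\partial\Omega,\ 0\le r<a(x)\}
\]
is a smooth bounded domain and $\partial\Oc\cap\overline\Omega=\overline{\Gamma_0}$. On $\overline{\Gamma_0}$ the gradient of $a$ vanishes, so the normals of $\Oc$ and $\Omega$ agree there. From now on $\n$ is the normal of $\Oc$. Since $a\not\equiv0$, we can choose balls $\omega_0,\omega$ as in \eqref{Geom}.

By \cite[Lemma 1.1]{FI}, see also \cite[Lemma 2.68]{Coron}, there is $\eta\in C^\infty(\overline\Oc)$ such that
\[
\eta>0\text{ in }\Oc,\qquad\eta=0\text{ on }\partial\Oc,\qquad\nabla\eta\ne0\text{ in }\overline\Oc\setminus\omega_0 .
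\]
We extend $\eta$ smoothly to $\R^d$.

\medskip
{\bf The vector field.}
Let $\chi_1(t,x)$ and $\chi_2(x)$ be smooth functions with values in $[0,1]$, equal to $1$ near $[0,T]\times\overline\Omega$ and near $\partial\Oc$ respectively. If they are supported close enough to these compact sets, then
\[
Y=\chi_1\,\oy-(1-\chi_1)\,\chi_2\,\frac{\nabla\eta}{|\nabla\eta|^2}
\]
is a bounded $C^2$ field on $\R\times\R^d$, equal to $\oy$ in $\Omega_T$, and
\begin{itemize}
\item[(a)] $Y\cdot\n>0$ on $\R\times\partial\Oc$, by \eqref{Gamma0};
\item[(b)] $Y=0$ in $\R\times\omega_0$;
\item[(c)] $(\partial_t+Y\cdot\nabla)(t+\eta(x))=0$ near $\{T+1\}\times\partial\Oc$.
\end{itemize}
Let $Z(t',t,x)$ be the flow of $Y$. By (a), a trajectory meets $\partial\Oc$ at most once, and it does so transversally and outwards.

\medskip
{\bf The function $\psi$.}
For $(t,x)\in[0,T]\times\overline\Oc$, let $t_{\rm out}\in[t,+\infty]$ be the time at which the trajectory through $(t,x)$ meets $\partial\Oc$. We set
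\[
\psi(t,x)=t_*+\eta\big(Z(t_*,t,x)\big),\qquad t_*=\min\{t_{\rm out},T+1\}.
\]
This function is constant along trajectories and equals $t$ on $\partial\Oc$. Moreover
\[
\psi(t,x)-t\ge t_*-t\ge\min\{1,\ \ell(x)/\|Y\|_{L^\infty}\}\ge c\,\ell(x).
\]
It remains to check that $\psi$ is $C^2$ and that $\nabla\psi\ne0$ outside $\omega_0$. Recall that $Z$ is $C^2$ and that $D_xZ$ is invertible.

Suppose first that $t_{\rm out}<T+1$. By (a) and the implicit function theorem, near $(t,x)$ the function $\psi=t_{\rm out}$ is the $C^2$ solution of $\eta(Z(\psi,t,x))=0$. Differentiating this relation gives $(Y\cdot\nabla\eta)\nabla\psi=-(D_xZ)^{\mathsf T}\nabla\eta\ne0$.

Suppose next that $t_{\rm out}\ge T+1$. Then
\[
\psi=T+1+\eta\big(Z(T+1,\cdot,\cdot)\big)\quad\text{near }(t,x).
\]
Indeed, a nearby trajectory that leaves $\Oc$ before time $T+1$ does so at a time close to $T+1$, and by (c) the function $t+\eta$ is constant along it between these two times. So $\psi$ is $C^2$ near $(t,x)$. Its gradient vanishes at $(t,x)$ only if $Z(T+1,t,x)\in\omega_0$, and then $x\in\omega_0$ by (b). \qed

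\appendix
\section{Proof of Lemma \ref{LemL2}}

By mollification in time, we may assume that $z$ is smooth in $t$. Let $\mu=(\lambda^2|\nabla\psi|^2+\lambda^{3/2})\beta$, which is $C^1$, and write $Pz-\tau\mu z=P_1+P_2$ with
\[
P_1=\kappa\,\partial_tz-2\tau B\cdot\nabla z-\tau\mu z,\qquad P_2=\Delta z+\tau^2|B|^2z .
\]
Integrating by parts over $\Oc_T$ and using $\nabla\kappa=\kappa b$, we find
\begin{align*}
\iint\kappa\,\partial_tz\,P_2
&=\iint\Big(\tfrac12\partial_t\kappa\,|\nabla z|^2-\kappa\,\partial_tz\;b\cdot\nabla z-\tfrac12\partial_t(\kappa\tau^2|B|^2)\,z^2\Big),\\
-2\iint\tau(B\cdot\nabla z)P_2
&=\iint\tau\big(2D^2\beta(\nabla z,\nabla z)-\Delta\beta\,|\nabla z|^2\big)-\int_0^T\!\!\int_{\partial\Oc}\tau\,\partial_\n\beta\,|\partial_\n z|^2\\
&\qquad+\iint\tau^3\big(2D^2\beta(B,B)+\Delta\beta\,|B|^2\big)z^2,\\
-\iint\tau\mu z\,P_2
&=\iint\big(\tau\mu|\nabla z|^2+\tau z\,\nabla\mu\cdot\nabla z-\tau^3\mu|B|^2z^2\big).
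\end{align*}
Here $\n$ is the outward normal of $\Oc$, and $\partial_\n\beta\le0$ by \eqref{Psi}. On the right of the first line we substitute $\kappa\,\partial_tz=P_1+2\tau B\cdot\nabla z+\tau\mu z$. Summing, we get
\begin{equation}\label{Cross}
\iint P_1P_2\ge\iint\big(\tau\,Q_1(\nabla z)+\tau^3Q_0\,z^2\big)-C\iint\big(|P_1||\nabla z|+|\nabla z|^2+\tau^{9/4}z^2\big),
\end{equation}
where $C$ depends on $\lambda$ and $\delta$ but not on $s$, and
\begin{align*}
Q_1(\xi)&=2D^2\beta(\xi,\xi)+(\mu-\Delta\beta)|\xi|^2-2(B\cdot\xi)(b\cdot\xi),\\
Q_0&=2D^2\beta(B,B)-(\mu-\Delta\beta)|B|^2 .
\end{align*}
Now
\[
B=\lambda\beta\nabla\psi,\qquad D^2\beta=\lambda^2\beta\,\nabla\psi\otimes\nabla\psi+\lambda\beta D^2\psi,\qquad\mu-\Delta\beta=(\lambda^{3/2}-\lambda\Delta\psi)\beta .
\]
Therefore, with $K$ depending only on $\psi$ and $\os$,
\[
Q_1(\xi)\ge(\lambda^{3/2}-K\lambda)\,\beta|\xi|^2,\qquad
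Q_0\ge\big(2\lambda^2|\nabla\psi|^2-\lambda^{3/2}-K\lambda\big)\,\beta|B|^2 .
\]
By \eqref{Psi} we can fix $\lambda$ so large that, for some $c>0$, $Q_1(\xi)\ge c|\xi|^2$ everywhere and $Q_0\ge c$ outside $\omega_0$. We insert \eqref{Cross} in
\[
\|P_1\|^2+2\iint P_1P_2\le\|Pz-\tau\mu z\|^2\lesssim\|Pz\|^2+\|\tau z\|^2
\]
and apply Young's inequality to $|P_1||\nabla z|$. This gives
\[
\|\tau^{1/2}\nabla z\|^2+\|\tau^{3/2}z\|^2\lesssim\|Pz\|^2+\|\tau^{3/2}z1_{\omega_0}\|^2+\|\nabla z\|^2+\|\tau^{9/8}z\|^2 ,
\]
and the last two terms are absorbed for large $s$. \qed

\end{document}
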